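\documentclass[12pt]{amsproc}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\keywords{Profinite groups, Coprime automorphisms, Local nilpotency}
\subjclass[2020]{20E18, 20E25, 20F40}

\title[Locally nilpotent centralizers]{A short proof of a theorem on\\ locally nilpotent centralizers\\ in profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acciarri and Shumyatsky showed that a profinite group is locally nilpotent if an elementary abelian group of rank at least three acts on it coprimely with locally nilpotent centralizers. We give a simpler proof, which treats all primes at once in a single Lie algebra. Beyond textbook facts it needs only one application of Zelmanov's theorem on PI Lie algebras.
\end{abstract}

\maketitle

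\section{Introduction}

When a finite group $A$ acts on a finite group $G$ of coprime order, much of the structure of $G$ can be read off from the centralizers $C_G(a)$, where $a$ runs over the set $A^\#$ of nontrivial elements of $A$. Ward \cite{ward} gave a model result of this kind.

\begin{theorem}\label{wa}
A finite group $G$ is nilpotent if, for some prime $q$, an elementary abelian $q$-group $A$ with $|A|\geq q^3$ acts on it coprimely and all the centralizers $C_G(a)$, $a\in A^\#$, are nilpotent.
\end{theorem}

Shumyatsky \cite{shu} later bounded the class of $G$ in terms of $q$ and the classes of the centralizers. An example in \cite{as} shows that $|A|=q^2$ would not suffice.

An action of a finite group $A$ on a profinite group $G$ is called coprime if it is continuous and the finite continuous quotients of $G$ have order prime to $|A|$. Acciarri and Shumyatsky \cite{as} found the following profinite counterpart of Ward's theorem, and our aim is to simplify its proof.

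\begin{theorem}\label{main}
For a prime $q$, let an elementary abelian $q$-group $A$ with $|A|\geq q^3$ act coprimely on a profinite group $G$. If all the centralizers $C_G(a)$, $a\in A^\#$, are locally nilpotent, then so is $G$.
\end{theorem}

The proof in \cite{as} has two stages. First, all but finitely many Sylow subgroups are dealt with by the Burns--Medvedev theorem on $n$-Engel groups \cite{bm} and the bound from \cite{shu}. Then, for each remaining Sylow subgroup, the Lie algebra of the Zassenhaus filtration is shown to be nilpotent, by two applications of Zelmanov's theorem \cite{ze} and a lemma from \cite{ks99}. The return to the group requires Lazard's criterion for $p$-adic analyticity \cite{la}, the Lubotzky--Mann theory \cite{lm}, and \cite{shu} again. Recent work on related problems \cite{ks26,ms} also proceeds in two stages and relies on $p$-adic analytic groups.

We make two changes. The first is to regard the Lie ring of the lower central series as an algebra over $\prod_{p\neq q}\mathbb Z_p$. If a finitely generated pronilpotent group is not nilpotent, Nakayama's lemma provides one residue field over which this algebra is not nilpotent either. So there is no need to separate the primes, or to return from the algebra to the group. The second is to apply the Baire category theorem to finitely many group elements simultaneously. This shows directly that the linear combinations we need are ad-nilpotent. As a result, nothing from \cite{bm,ks99,la,lm,shu} is used.

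We do not dispense with Zelmanov's theorem, which is deep. It is applied once, and everything else is either proved below or found in textbooks. The plan of applying it to eigenvectors of $A$ comes from \cite{ks99,as}, and the Lie ring of the lower central series is a standard tool, used for individual primes in \cite{ks26,ms}. The passage from the Baire theorem to Lie identities is due to Wilson and Zelmanov \cite{wz}. Lemma \ref{pi} is a case of a theorem of Bahturin and Zaicev \cite{bz}, and a reader content to quote them can skip its proof.

\section{Preparatory work}

Subgroups of profinite groups are taken to be closed, and generation is topological. Long brackets are left-normed. We need two standard facts on coprime action. See \cite[Chapter 8]{kust} for finite groups; part (a) passes to profinite groups by compactness.

\begin{lemma}\label{cop}
Let an elementary abelian $q$-group $A$ act coprimely on a profinite group $G$.
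\begin{enumerate}
\item[(a)] If $N$ is an $A$-invariant normal subgroup, every fixed point of $A$ in $G/N$ lifts to a fixed point in $G$.
\item[(b)] If $G$ is finite and $p$ is a prime, $G$ has an $A$-invariant Sylow $p$-subgroup $P$, and $P$ is generated by the subgroups $C_P(B)$ with $|A:B|\leq q$.
\end{enumerate}
\end{lemma}

In a Lie algebra, $\ad y$ is the map $x\mapsto[x,y]$, written on the right, and $y$ is ad-nilpotent if this map is nilpotent. The algebra is PI if some nonzero Lie polynomial vanishes on it identically. Zelmanov's theorem \cite[Theorem 1.1]{ze} reads as follows.

\begin{theorem}\label{zel}
A PI Lie algebra over any field is nilpotent if it has a finite generating set whose elements, and all iterated Lie products of them, are ad-nilpotent.
\end{theorem}

Write
$$E_n(x,y_1,\dots,y_n)=\sum_{\sigma\in S_n}[x,y_{\sigma(1)},\dots,y_{\sigma(n)}].$$
Grouping the terms by their last entry shows that the identity $E_n=0$ implies $E_{n+1}=0$. The next proof follows the counting method of \cite{bz}. The generating functions are familiar from work of Razmyslov and Petrogradsky (see \cite{pe}).

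\begin{lemma}\label{pi}
Let $K=\bigoplus_{\chi\in X}K^\chi$ be a Lie algebra graded by a finite abelian group $X$ with identity element $\varepsilon$. If $E_n(x,y_1,\dots,y_n)=0$ for all $x\in K$ and all $y_i\in K^\varepsilon$, then $K$ is PI.
\end{lemma}

\begin{proof}
Consider words without repeated letters in $t_1<t_2<\cdots$. Call a product $w_1\cdots w_s$ of nonempty words an \emph{$s$-chain} if each $w_i$ begins with the least letter of $w_i\cdots w_s$. Let $a_s(m)$ count the arrangements of $m$ letters with no $s$-chain as a consecutive subword, and put $f_s(z)=\sum_{m\geq0}a_s(m)z^m/m!$. A word $w'tw''$ with least letter $t$ has no $(s+1)$-chain exactly when $w'$ has no $(s+1)$-chain and $w''$ has no $s$-chain. Hence
$$f_1=1,\qquad f_{s+1}'=f_{s+1}f_s,\qquad f_{s+1}(0)=1.$$
So $f_{s+1}=\exp\int_0^z f_s$, and every $f_s$ is entire. Put $s=n|X|$. As $f_s$ converges at $|X|$, we can fix $m$ with $|X|^m a_s(m)<m!$.

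Let $W$ be the space of multilinear associative polynomials in $t_1,\dots,t_m$, of dimension $m!$. Give each letter $t_i$ a weight $\chi_i\in X$, and let $W_0$ consist of the $f\in W$ such that $f(\ad y_1,\dots,\ad y_m)=0$ whenever $y_i\in K^{\chi_i}$. We claim that $\dim W/W_0\leq a_s(m)$.

Suppose that a word $w\in W$ contains an $s$-chain $w_1\cdots w_s$. Among the $s+1$ products $w_1\cdots w_j$, $0\leq j\leq s$, some $n+1$ have equal weight. Thus $w=w'v_1\cdots v_nw''$, where $v_1\cdots v_n$ is an $n$-chain and each $v_i$ has weight $\varepsilon$. Let $[v_i]$ be the left-normed Lie product of the letters of $v_i$. It equals $v_i$ plus a combination of words with a greater first letter. Since the first letters of $v_1,\dots,v_n$ increase, the polynomial
$$w'\Big(\sum_{\sigma\in S_n}[v_{\sigma(1)}]\cdots[v_{\sigma(n)}]\Big)w''$$
equals $w$ plus a combination of lexicographically greater words. It lies in $W_0$ by hypothesis. So the words without $s$-chains span $W/W_0$, as claimed.

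There are $|X|^m$ choices of weights, so the corresponding subspaces $W_0$ have a common element $f\neq0$. Then $x_0f(\ad x_1,\dots,\ad x_m)$ vanishes on $K$. It is a nonzero Lie polynomial, because the products $[x_0,x_{\sigma(1)},\dots,x_{\sigma(m)}]$ are linearly independent.
\end{proof}

For the rest of this section, $G$ is a finitely generated pronilpotent group whose finite continuous quotients have order prime to $q$. Let $G=G_1\geq G_2\geq\cdots$ be its lower central series, so that $[G_i,G_j]\leq G_{i+j}$ and $\bigcap_i G_i=1$. Put $L_i=G_i/G_{i+1}$. For $g\in G_i$ we write $\bar g$ for its image in $L_i$; the index $i$ will be clear from the context. The rule $[\bar g,\bar h]=\overline{[g,h]}$ makes $L=\bigoplus_i L_i$ a graded Lie ring (see \cite[Chapter 3]{kh}).

Each $L_i$ is a topological module over $R=\prod_{p\neq q}\mathbb Z_p$. As $\mathbb Z$ is dense in $R$, the bracket is $R$-bilinear and continuous automorphisms of $G$ act $R$-linearly. The commutators of weight $i$ in the generators of $G$ span a dense submodule of $L_i$. This submodule is finitely generated, hence compact, hence all of $L_i$. In particular $L_{i+1}=[L_i,L_1]$.

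\begin{lemma}\label{field}
If $G$ is not nilpotent, there is a homomorphism from $R$ to an algebraically closed field $F$ such that $L_i\otimes_RF\neq0$ for all $i$.
\end{lemma}

\begin{proof}
No $L_i$ is zero, since $G_i=G_{i+1}$ would give $G_i=\bigcap_jG_j=1$. As $L_{i+1}=[L_i,L_1]$, the annihilators of the $L_i$ form an ascending chain of proper ideals of $R$. Choose a maximal ideal $\mathfrak m$ containing all of them. If $L_i=\mathfrak mL_i$, then by Nakayama's lemma some element of $1+\mathfrak m$ annihilates $L_i$, contrary to the choice of $\mathfrak m$. So we can take for $F$ an algebraic closure of $R/\mathfrak m$.
\end{proof}

The field $F$ may have characteristic zero. This is what happens if the Sylow subgroups of $G$ are nilpotent of unbounded class.

We next transfer relations from $G$ to $L$, by the device of deleting variables that underlies Higman's lemma (compare \cite{kh,wz}). Let $\Phi$ be the abstract free group on $u,v,x_0,\dots,x_n$, where $n\geq1$. Let $w=[z_0,\dots,z_n]$, where each $z_j$ is a product of free generators. Replace each $z_j$ by the sum of its factors, expand as a Lie product, and keep only the terms in which all of $x_0,\dots,x_n$ occur. Call the resulting multilinear Lie polynomial $w^*(x_0,\dots,x_n)$.

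\begin{lemma}\label{lin}
Let $b,c\in G$ and $g_i\in G_{d_i}$ for $0\leq i\leq n$. Suppose that $w(b,c,h_0,\dots,h_n)=1$ for every choice of $h_i\in\{1,g_i\}$. Then $w^*(\bar g_0,\dots,\bar g_n)=0$ in $L$.
\end{lemma}

\begin{proof}
Call an element of $\Phi$ a \emph{relation} if all the substitutions in the statement send it to $1$. By a commutator we mean a left-normed one in the free generators and their inverses. For $J\subseteq\{0,\dots,n\}$, let $T_J$ be generated by the commutators of weight at least $n+2$ that involve every $x_j$ with $j\in J$. The formula $t^y=t[t,y]$ shows that $T_J$ is normal, and $T_\emptyset=\gamma_{n+2}(\Phi)$. Modulo $T_\emptyset$, the word $w$ is the product of the commutators of weight $n+1$ obtained by choosing one factor from each $z_j$. Fix their order, and let $w_J$ be the subproduct of those that involve every $x_j$ with $j\in J$.

We claim that each coset $w_JT_J$ contains a relation. For $J=\emptyset$ it contains $w$. Suppose that $r=w_Jt$ is a relation, with $t\in T_J$. Let $J'=J\cup\{i\}$, and let $\theta$ be the endomorphism of $\Phi$ that sends $x_i$ to $1$ and fixes the other generators. Then $r\theta(r)^{-1}$ is a relation too. Work modulo $T_{J'}$. Each generator of $T_J$ either is fixed by $\theta$, or lies in $T_{J'}$ and is killed by $\theta$, so $\theta(t)\equiv t$. The factors of $w_{J'}$ are central, so $w_J\equiv w_{J'}\theta(w_J)$. Hence $r\theta(r)^{-1}\equiv w_{J'}$, and the claim follows by induction.

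Take $J=\{0,\dots,n\}$ and $d=d_0+\dots+d_n$, and substitute $h_i=g_i$ for all $i$. Then $T_J$ maps into $G_{d+1}$, while $w_J$ maps to an element of $G_d$ that represents $w^*(\bar g_0,\dots,\bar g_n)$. By the claim this element lies in $G_{d+1}$.
\end{proof}

Let $F$ be a field with a homomorphism $R\to F$. Put $M=L\otimes_RF$ and $M_i=L_i\otimes_RF$, and continue to write $\bar g$ for $\bar g\otimes1$. For a subgroup $C\leq G$, let $M_k(C)$ be the subalgebra of $M$ spanned by the elements $\bar g\in M_i$ with $i\geq k$ and $g\in C\cap G_i$. Write $M(C)=M_1(C)$.

\begin{proposition}\label{key}
Let $C$ be a locally nilpotent subgroup of $G$. Then
\begin{enumerate}
\item[(a)] for every $y\in M(C)$, some power of $\ad y$ annihilates $M(C)$;
\item[(b)] for some $k$ and $n$, the algebra $M_k(C)$ satisfies $E_n=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $y$ as a linear combination of elements $\bar g$, with $g$ in a finite set $Y\subseteq C$. Since $C$ is locally nilpotent, $C\times C$ is the union of the closed sets
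$$Z_n=\{(b,c):[b,h_1,\dots,h_n]=1\text{ for all }h_1,\dots,h_n\in Y\cup\{c\}\},\quad n\geq1.$$
By the Baire category theorem some $Z_n$ contains a set $bN\times cN$, where $N$ is an open subgroup of $C$. Since $\bigcap_iG_i=1$, compactness gives $k$ with $C\cap G_k\leq N$.

Apply Lemma \ref{lin} to $w=[ux_0,x_1,\dots,x_n]$, taking $g_0\in C\cap G_{d_0}$ with $d_0\geq k$, and $g_1,\dots,g_n\in Y$. We obtain $[\bar g_0,\bar g_1,\dots,\bar g_n]=0$. By linearity $(\ad y)^n$ annihilates $M_k(C)$. As $(\ad y)^k$ maps $M(C)$ into $M_k(C)$, this proves (a).

Now apply it to $w=[ux_0,z,\dots,z]$, where $z=vx_1\cdots x_n$ occurs $n$ times, taking $g_i\in C\cap G_{d_i}$ with all $d_i\geq k$. Here $w^*=E_n$, and (b) follows by multilinearity.
\end{proof}

\section{Proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis $|A|\geq q^3$ enters only through the fact that any two subgroups of index at most $q$ in $A$ have a common element $a\neq1$.

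We first check that $G$ is pronilpotent, which amounts to proving Theorem \ref{wa}. Let $H$ be the quotient of $G$ by an $A$-invariant open normal subgroup. By Lemma \ref{cop}(a), $C_H(a)$ is nilpotent for all $a\in A^\#$. Let $P$ and $Q$ be $A$-invariant Sylow subgroups of $H$ for different primes. If $B$ and $B'$ have index at most $q$ in $A$, then $C_P(B)$ and $C_Q(B')$ lie in a common nilpotent group $C_H(a)$, so they commute. Lemma \ref{cop}(b) now gives $[P,Q]=1$, and so $H$ is nilpotent.

The $A$-orbits of finitely many elements generate a subgroup that inherits the hypotheses. We may therefore assume that $G$ is finitely generated, and must show that it is nilpotent. Suppose it is not. Choose $F$ by Lemma \ref{field} and put $M=L\otimes_RF$. The Lie algebra $M$ is generated by the finite-dimensional space $M_1$. It is not nilpotent, since $M_i\neq0$ for all $i$.

As $q$ is invertible in $R$, it is invertible in $F$. So the action of $A$ on each $M_i$ is diagonalizable, and $M=\bigoplus_\chi M^\chi$ is graded by the finite group of characters $\chi\colon A\to F^*$. For $a\in A^\#$, the operator $q^{-1}(1+a+\dots+a^{q-1})$ is defined over $R$ and projects $L_i$ onto $C_{L_i}(a)$. Hence $C_{M_i}(a)$ is spanned by the image of $C_{L_i}(a)$. By Lemma \ref{cop}(a), $C_{L_i}(a)$ is in turn the image of $C_G(a)\cap G_i$. The kernels of any two characters $\chi$ and $\psi$ have index at most $q$, so we conclude that
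$$M^\chi+M^\psi\subseteq M(C_G(a))\quad\text{for some }a\in A^\#.\eqno{(*)}$$

Let $y\in M^\chi$. By $(*)$ and Proposition \ref{key}(a), each of the finitely many spaces $M^\psi$ is annihilated by a power of $\ad y$. Thus $y$ is ad-nilpotent in $M$.

By Proposition \ref{key}(b), we can choose $k$ and $n$ such that $M_k(C_G(a))$ satisfies $E_n=0$ for all $a\in A^\#$. Put $K=\bigoplus_{i\geq k}M_i$. Applying $(*)$ with $\chi$ trivial and $\psi$ arbitrary, we see that $K$ satisfies the hypothesis of Lemma \ref{pi}. So $K$ has a nontrivial multilinear identity. Replacing its variables by Lie products of length $k$ in disjoint sets of new variables yields a nontrivial identity of $M$.

Finally, choose a basis of $M_1$ consisting of common eigenvectors for $A$. It generates $M$, and every iterated Lie product of its elements lies in some $M^\chi$, so is ad-nilpotent. By Theorem \ref{zel}, $M$ is nilpotent, a contradiction.
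\end{proof}

\end{document}
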